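\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{booktabs,mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{case}{Case}[theorem]
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dx}{d_{\times}}
\newcommand{\of}{\subseteq}
\newcommand{\ftdw}{f_t(\D,\w)}

\title[Exact $K_t$ density]{The exact density of $K_t$'s in graphs of bounded degree and clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ftdw$ be the supremum of the number of $K_t$'s per vertex in graphs with maximum degree at most $\D$ and clique number at most $\w$. Kirsch and Radcliffe found $\ftdw$ asymptotically as $\D\to\infty$. We find it exactly for $t\le7$, every $\w$, and all sufficiently large $\D$. For $t\ge8$ and large $\D$ we give an exact formula, in general recursive, outside at most $1+\w/300$ residue classes of $\D$ modulo $\w-1$. In those classes we reduce the problem exactly to a packing problem and obtain the second term of $\ftdw$. For all $t$ and $\w$ and large $\D$ we decide when the natural Tur\'an graph is extremal. Finally, we complete the determination of $f_3(\D,3)$ for every $\D$, proving a conjecture of Kirsch and Radcliffe.
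\end{abstract}

\maketitle

\section{Introduction}

By Zykov's theorem \cite{Z}, the Tur\'an graph $T_\w(n)$ has the most $K_t$'s among $n$-vertex graphs with clique number at most $\w$. If the maximum degree is bounded instead, a disjoint union of complete graphs is best for $t\ge 3$. This was conjectured by Gan, Loh, and Sudakov \cite{GLS} and proved by Chase \cite{C}; see also \cite{CD}.

Kirsch and Radcliffe \cite{KR} imposed both conditions. Let $\cG(\D,\w)$ be the class of graphs with maximum degree at most $\D$ and clique number at most $\w$. Write $k_t(G)$ for the number of $K_t$'s in $G$, put $\rho_t(G)=k_t(G)/|G|$, and let $\ftdw$ be the supremum of $\rho_t$ over $\cG(\D,\w)$. Throughout, $3\le t\le\w$ and
\[
 q=\w-1,\qquad s=t-1,\qquad \D=aq+b\quad(0\le b<q),\qquad c=q-b,\qquad n_0=\D+a .
\]
The \emph{lower bound graph} $L=T_\w(n_0)$ belongs to $\cG(\D,\w)$.

\begin{theorem}[Kirsch and Radcliffe \cite{KR}]
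For fixed $t$ and $\w$ we have $\ftdw=(1+o(1))\rho_t(L)$ as $\D\to\infty$. If $b=0$ then $\ftdw=\rho_t(L)$.
\end{theorem}

Their other exact results concern $\D\le\w+1$ and the triple $(t,\D,\w)=(3,5,3)$. They found four triples for which $L$ is not extremal, and asked when it is. Kirsch \cite{K} extended the asymptotic result from $K_t$ to graphs with a dominating vertex. We know of no earlier exact result for fixed $\w$, large $\D$, and $b\ne0$.

The graphs in our main theorem are defined in Section \ref{sec:lower}. Briefly, $M$ is $T_\w(n_0+1)$ minus a matching, and $S$ is $L$ with one more vertex, its \emph{center}, joined to all vertices of degree $\D-1$. An \emph{assembly} consists of copies of $S$ and $L$ linked through the centers. The graphs $P$, $P'$, and $P''$ consist of two, four, and three linked near-copies of $L$. Put
\[
 \beta=b/q,\qquad \gamma=c/q,\qquad \phi=\tbinom bs\big/\tbinom qs .
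\]
We call the residue $b$ \emph{critical} if $t\ge8$, $c\ge2$, $\gamma<1/3$, and $|\phi-1/t|<\gamma^{s-1}$. We will see that at most $1+7\cdot3^{-s}q\le 1+\w/300$ residues are critical.

\begin{theorem}\label{thm:main}
Fix $3\le t\le\w$. The following hold for all sufficiently large $\D$ with $b\ne0$.
\begin{enumerate}
\item[(a)] If $c=1$, then $\ftdw$ is attained by $L$ if $t=\w$, by $P$ if $4\le t<\w$, by $P'$ if $t=3$ and $\w\ge5$, and by $P''$ if $(t,\w)=(3,4)$.
\item[(b)] If $c\ge2$ and $t\le7$, then $\ftdw=\max\{\rho_t(L),\rho_t(M)\}$.
\item[(c)] If $c\ge2$ and $b$ is not critical, then
\[
 \ftdw=\max\Big\{\rho_t(L),\ \rho_t(M),\ \frac{k_t(S)+f_t(ca,\w)}{n_0+1}\Big\}.
\]
\item[(d)] If $c\ge2$, critical or not, then $\ftdw$ is the supremum of $\rho_t$ over $M$ and the assemblies.
\end{enumerate}
\end{theorem}

In (b), $M$ is the better graph if $tc<2q$ and $L$ is better if $tc>2q$. The recursive term in (c) is needed: it is the largest when $t=8$, $\gamma=1/4$, and $\w$ is large. Theorem \ref{thm:second} extracts from (d) the first two terms of $\ftdw$. We can also answer the question about $L$.

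\begin{corollary}\label{cor:L}
Fix $3\le t\le\w$, and let $\D$ be large with $b\ne0$. If $c=1$, then $L$ is extremal if and only if $t=\w$. If $c\ge2$, then $L$ is extremal if and only if $\rho_t(M)\le\rho_t(L)$ and
\[
 \tbinom bs(a+1)^s+k_s\big(T_b(\min\{ca,b(a+1)\})\big)\le\rho_t(L).
\]
\end{corollary}

For $\w=3$ we can treat every degree. Even $\D$ and $\D\le5$ are settled in \cite{KR}, where the value of $f_3(7,3)$ below is conjectured.

\begin{theorem}\label{thm:three}
We have $f_3(7,3)=40/11$, and $f_3(2k+1,3)=k^2(k+1)/(3k+1)$ for every $k\ge4$.
\end{theorem}

In Section \ref{sec:blocks} we split a graph into blocks resembling $L$, and in Section \ref{sec:local} we study the blocks with $n_0$ or $n_0+1$ vertices. Sections \ref{sec:c2} and \ref{sec:c1} prove Theorem \ref{thm:main} by sharing the $K_t$'s among the blocks. Section \ref{sec:three}, which is independent of these, proves Theorem \ref{thm:three}. We close with open problems in Section \ref{sec:open}.

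\section{Definitions and preliminaries}

Until Section \ref{sec:three}, we fix $t$, $\w$, and $b\ge1$, and \emph{clique} means a copy of $K_t$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\w$. We identify vertex sets with the graphs they induce, and write $z_+=\max\{z,0\}$. Set
\[
 U=\tbinom qs(\D/q)^s,\quad w=sU/\D,\quad \eta=\phi/\beta^s,\quad h=b(a+1),\quad d=ca,\quad \tau(z)=k_s(T_b(z)).
\]
Then $\eta<1$ and $h+d=\D$. A vertex of $L$ is in about $U$ cliques and an edge is in about $w$. Zykov's theorem and Maclaurin's inequality give the following bounds, which we use constantly.

\begin{lemma}\label{lem:zykov}
Let $G\in\cG(\D,\w)$, and let $Y$ be a set of at most $z\D$ vertices. If $Y\of N(v)$, then $k_s(Y)\le k_s(T_q(|Y|))\le z^sU$. If $Y$ is $b$-partite, then $k_s(Y)\le\tau(|Y|)\le\eta z^sU$. If $Y$ lies in the common neighborhood of an edge, then
\[
 k_{s-1}(Y)\le\big(qz/(q-1)\big)^{s-1}w\le3z^{s-1}w .
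\]
\end{lemma}

In particular $\ftdw\le U/t$. We also need the stability version of Zykov's theorem.

\begin{theorem}[Ma and Qiu \cite{MQ}]\label{thm:MQ}
Fix $2\le s\le q$. A $K_{q+1}$-free graph on $n$ vertices with at least $k_s(T_q(n))-o(n^s)$ copies of $K_s$ differs from $T_q(n)$ in $o(n^2)$ edges.
\end{theorem}

\begin{definition}
An \emph{$\eps$-frame} consists of disjoint sets $V_1,\dots,V_\w$ of size $\lceil(1-\eps)a\rceil$ such that each vertex of each set has at most $\eps a$ non-neighbors in each other set.
\end{definition}

\begin{lemma}\label{lem:frame}
For every $\eps>0$ there is $\delta>0$ such that, for large $a$, every $G\in\cG(\D,\w)$ with no $\eps$-frame has $\rho_t(G)\le(1-\delta)U/t$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of graphs without $\eps$-frames in which $a\to\infty$ and all but $o(|G|)$ vertices are \emph{good}, meaning that they are in $(1-o(1))U$ cliques. By Theorem \ref{thm:MQ}, the neighborhood of a good vertex is within $o(a^2)$ edges of $T_q(\D)$. So any $(1-o(1))a$ of its neighbors that span $o(a^2)$ edges form, up to $o(a)$ vertices, one of the $q$ parts.

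Counting edges shows that some good vertex has only $o(a)$ neighbors that are not good. Let $V_1,\dots,V_q$ be the parts of its neighborhood. Choose a good $u\in V_1$ adjacent to almost none of $V_1$ and almost all of the other parts. Then $V_2,\dots,V_q$ are essentially parts of $N(u)$, and the last part $V_0$ of $N(u)$ is essentially disjoint from $V_1$. Now choose a good $u'\in V_2$ adjacent to almost all of $V_0\cup V_1$. These two sets are essentially parts of $N(u')$, so they are almost completely joined. Thus only $o(a^2)$ edges are missing between $V_0,\dots,V_q$, and removing $o(a)$ vertices leaves an $\eps$-frame.
\end{proof}

\section{Lower bounds on $\ftdw$}\label{sec:lower}

Call a part of size $a$ \emph{small} and a part of size $a+1$ \emph{large}. In $L$ the $h$ vertices of the $b$ large parts have degree $\D-1$, and the others have degree $\D$. In $T^+=T_\w(n_0+1)$ the vertices of the $c$ small parts have degree $\D+1$, and the others have degree $\D$.

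\begin{definition}
For $c\ge2$, obtain $M$ from $T^+$ as follows. Pair up the small parts, leaving three over if $c$ is odd, and delete a perfect matching from each pair. Among three leftover parts, delete a matching with $\lfloor a/2\rfloor$, $\lfloor a/2\rfloor$, and $\lceil a/2\rceil$ edges between the three pairs of parts. If a vertex of a small part is still uncovered, delete an edge from it to a large part.
\end{definition}

Thus $\lceil ca/2\rceil$ edges are deleted. Graphs of this kind are used for regular Tur\'an numbers in \cite{CT,GPTV}.

\begin{definition}
The graph $S$ is $L$ together with a \emph{center} joined to the $h$ vertices of the large parts. An \emph{assembly} is a graph in $\cG(\D,\w)$ obtained from a disjoint union of copies of $S$ and $L$ by adding edges between centers, and edges from centers to the large parts of the copies of $L$.
\end{definition}

Let $H$ be the graph induced on the centers of an assembly $A$, and let the center $x$ have $z_{xB}$ neighbors in the copy $B$ of $L$. Then
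\begin{equation}\label{eq:pack}
 H\text{ is $K_{\w+1}$-free},\qquad d_H(x)+\sum_Bz_{xB}\le d,\qquad \sum_xz_{xB}\le h .
\end{equation}
If $A$ has $n_S$ copies of $S$ and $n_L$ copies of $L$, then
\begin{equation}\label{eq:assembly}
 k_t(A)\le n_Sk_t(S)+n_Lk_t(L)+k_t(H)+\sum_{x,B}\tau(z_{xB}).
\end{equation}
Conversely, any data satisfying \eqref{eq:pack} come from an assembly with equality in \eqref{eq:assembly}. To see this, list the vertices of the large parts of $B$ by cycling through the parts, and join the centers to disjoint intervals of the list. Taking $n_L=0$ shows that the recursive term in Theorem \ref{thm:main}(c) is always a lower bound. Up to errors of $O(U/a)$,
\begin{equation}\label{eq:values}
 \rho_t(L)=U/t,\quad k_t(T^+)=k_t(L)+U,\quad k_t(M)=k_t(T^+)-\tfrac{s\gamma}2U,\quad k_t(S)=k_t(L)+\phi U .
\end{equation}

\begin{definition}
Let $c=1$. Obtain $S'$ from $L$ by subdividing an edge between the two small parts, and joining the new vertex, the \emph{center}, to the large parts. The center has degree $\D-(a-2)$. Obtain $Q$ from $T^+$ by deleting a matching from the small part onto a copy of $T_q(a)$ in the large parts.
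\begin{itemize}
\item $P$ is $S'\cup Q$ with the center joined to a $T_q(a-2)$ in this $T_q(a)$, chosen so that the two remaining vertices are adjacent.
\item $P'$ is formed from two copies of $P$. In one copy, we let the two deleted edges that end at the remaining vertices end at just one of them. We join this vertex to the two remaining vertices of the other copy.
\item For $\w=4$, $P''$ is $L\cup S'\cup S'$ with the centers joined to disjoint copies of $T_2(a-2)$ in the large parts of $L$.
\end{itemize}
\end{definition}

These graphs are in $\cG(\D,\w)$. We have $k_t(Q)=k_t(S)$ and $k_t(S')=k_t(S)+\binom b{s-1}(a+1)^{s-1}$. Hence
\begin{gather*}
 k_t(P)=k_t(S)+k_t(S')+k_s(T_q(a-2)),\qquad k_3(P')=2k_3(P)+1,\\
 k_3(P'')=k_3(L)+2k_3(S')+2\lfloor(a-2)^2/4\rfloor .
\end{gather*}
For $\w=4$ these formulas give
\begin{equation}\label{eq:34}
 \rho_3(P)=a(a+1)+\frac{a+29/4}{24}+O(1/a),\qquad \rho_3(P'')=a(a+1)+\frac{a+22/3}{24}+O(1/a).
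\end{equation}

The sporadic examples of \cite{KR} are instances of these constructions. Their extremal graph $T_4(8)$ for $f_3(6,5)$ is $M$, their $G^*$ is $S$, and their $\mathrm{BT}(k)$ is $S'$ for $\w=3$. The subdivision in $S'$ is the classical one for non-bipartite triangle-free graphs \cite{E}.

\section{Blocks}\label{sec:blocks}

Let $\eps$ be small and let $a$ be large in terms of $\eps$. From now on $o(1)$ denotes a quantity tending to $0$ with $\eps$. We usually prove a statement about blocks by taking a sequence of counterexamples with $\eps\to0$, and passing to a subsequence along which the bounded parameters converge. Hypotheses involving $o(1)$ refer to such a sequence.

Let $G\in\cG(\D,\w)$, and let $\lambda$ be the claimed value of $\ftdw$. Thus $\rho_t(L)\le\lambda\le U/t$, and our aim is to show that $k_t(G)\le\lambda|G|$. Put $g=(\lambda n_0-k_t(L))/U\ge0$.

Choose a maximal family of disjoint $\eps$-frames. The \emph{block} of a frame $V$ is the set of vertices with more than $\D/2$ neighbors in $V$. Blocks are disjoint and contain their frames. Vertices in no block are \emph{free}, and $X$ is the set of free vertices.

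\begin{lemma}\label{lem:free}
With $\nu=(1-\eps)U/(t\D)$ we have $k_t(X)+\nu\,e(X,G\setminus X)\le\lambda|X|$.
\end{lemma}

\begin{proof}
We have $k_t(X)\le 2e(X)U/(t\D)$ by Lemma \ref{lem:zykov}, and $k_t(X)\le(1-\delta)|X|U/t$ by Lemma \ref{lem:frame}. Averaging these with weights $1-\eps$ and $\eps$, we bound the left side by $(1-\eps\delta)|X|U/t\le\lambda|X|$.
\end{proof}

Fix a block $B$ with frame $V$. Each vertex of $V$ has $O(\eps a)$ neighbors outside $V$, so $|B\setminus V|=O(\eps a)$. A vertex with more than $\w\eps a$ neighbors in every $V_i$ would extend greedily to a $K_{\w+1}$. We can therefore split $B$ into \emph{parts} $B_i\supseteq V_i$ so that each vertex has $O(\eps a)$ neighbors in its own part.

A \emph{missing pair} is a nonadjacent pair of vertices in different parts, and $m(v)$ is the number of missing pairs at $v$. The same greedy argument shows that an edge inside a part has an end with $m(v)\ge a/3$. A \emph{cross-edge} joins $B$ to $G\setminus B$, and $\dx(v)$ is the number of cross-edges at $v\in B$. Put $j=|B|-n_0$ and $c_i=|B|-|B_i|-\D$, so that $|c_i|=O(\eps a)$ and $\sum c_i=qj-b$. The degree bound gives
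\begin{equation}\label{eq:deg}
 m(v)\ge c_i+\dx(v)\qquad(v\in B_i).
\end{equation}

Call $v\in B$ \emph{heavy} if $m(v)\ge\sqrt\eps\,a$, and \emph{light} otherwise. Frame vertices are light, so there are $O(\eps a)$ heavy vertices. A light vertex has $\dx(v)=o(a)$. We use the following parameters.
\begin{itemize}
\item For heavy $v$, let $y_1,\dots,y_q$ be the proportions of the other parts that are adjacent to $v$. Let $1-\ell_v$ be their mean, and let $1-\psi_v$ be the mean of their $s$-fold products. Then $m(v)=(1+o(1))\ell_v\D$ and $\ell_v\le\frac12+o(1)$. Maclaurin's inequality gives $\psi_v\ge1-(1-\ell_v)^s$.
\item Let $K$ be the complete multipartite graph on the parts, and put $E=e(T_\w(|B|))-e(K)$. Let $m_0$ be the number of missing pairs with two light ends. Put
\[
 \ell_0=2(m_0+E)/\D,\qquad \ell=\ell_0+\sum\ell_v,\qquad \Lambda=1+|j|+\ell .
\]
\item For $v\notin B$, let $v$ have $z_v\D$ light neighbors in $B$, spanning $p_vU$ copies of $K_s$. Then $z_v\le\frac12+o(1)$ and $p_v\le z_v^s$. Put $\zeta=\sum z_v$.
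\end{itemize}
Sums of $\ell_v$ and $\psi_v$ run over heavy vertices, and sums of $z_v$ and $p_v$ run over vertices outside $B$.

A clique containing a cross-edge is \emph{pendant} if it consists of $s$ light vertices and an outside vertex, its \emph{apex}. It is \emph{outward} if it consists of a heavy vertex and $s$ outside vertices. Otherwise it is \emph{minor}. Let $k^*(B)$ be the number of cliques meeting $B$, and let $k^\circ(B)=k^*(B)-U\sum p_v$ count those that are not pendant.

\begin{lemma}\label{lem:basic}
We have $\zeta\le\ell-j+\beta+o(\Lambda)$ and
\[
 k_t(B)\le k_t(L)+U\Big(j-\frac s2\ell_0-\sum\psi_v+o(\Lambda)\Big).
\]
There are $O(\Lambda\D)$ cross-edges and $o(\Lambda)U$ minor cliques. A heavy vertex $v$ is in at most $(\ell_v^s+o(\ell_v))U$ outward cliques.
\end{lemma}

\begin{proof}
Sum \eqref{eq:deg} over the light vertices. The left side is at most $2m_0+(1+o(1))\D\sum\ell_v$. On the right we use
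\[
 \sum_i|B_i|c_i=2e(K)-|B|\D=(j-\beta+o(\Lambda))\D-2E .
\]
Omitting a heavy vertex $v$ changes this sum by $O(\eps a)=o(\ell_v\D)$. This bounds $\zeta$. For heavy $v$ we have $\dx(v)\le(1+o(1))\ell_v\D$, which gives the bounds on cross-edges and outward cliques.

Balancing the parts one vertex at a time shows that $k_t(K)=k_t(L)+(1+o(1))jU-(1+o(1))wE$. A missing pair with light ends is the only missing pair in at least $(1-o(1))w$ cliques of $K$ whose other vertices are in the frame. A heavy vertex $v$ is in $(\psi_v-O(\eps))U$ cliques of $K$ whose other vertices are in the frame and are not all adjacent to $v$. All these cliques are distinct and absent from $G$, and $\eps=o(\ell_v)$. There are $O(\eps\ell\D)$ edges inside parts, and they lie in $o(\ell)U$ cliques. This bounds $k_t(B)$.

A minor clique contains a cross-edge and a third vertex which is either heavy, or is an outside neighbor of a light end of that edge. There are $o(a)$ choices for this vertex, so there are $o(\Lambda)U$ minor cliques.
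\end{proof}

Put $\chi=2-2^{2-s}$, so that $s/t<\chi\le s/2$. By concavity, $1-(1-z)^s-z^s\ge\chi z$ on $[0,\frac12]$. Hence
\begin{equation}\label{eq:key}
 \frac{k^\circ(B)-\lambda|B|}U\le\frac stj-g-\frac s2\ell_0-\sum(\psi_v-\ell_v^s)+o(\Lambda)\le\frac stj-g-\chi\ell+o(\Lambda).
\end{equation}

\begin{lemma}\label{lem:orders}
If $s=2$, assume that $g\ge\frac13-\gamma+\Omega(1)$. Then $(k^\circ(B)-\lambda|B|)/U+\zeta/4$ is at most $O(1)-\Omega(\Lambda)$, and it is at most $-\Omega(\Lambda)$ if $j\notin\{0,1\}$.
\end{lemma}

\begin{proof}
Use \eqref{eq:key} and $0\le\zeta\le\ell-j+\beta+o(\Lambda)$. Since $\frac14<\frac st<\chi$, the first bound follows, and for the second we may assume $\Lambda=O(1)$. If $j\le-1$, the quantity is at most $\frac stj+\frac14(\beta-j)+o(1)\le-\frac16+o(1)$. If $j\ge2$, it is at most $\frac{2s}t-\chi(1+\gamma)-g+o(1)$. For $s\ge3$ we have $2s/t\le\chi$, and for $s=2$ this bound is $\frac13-\gamma-g+o(1)$.
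\end{proof}

\section{Blocks with $n_0$ or $n_0+1$ vertices}\label{sec:local}

In this section $\Lambda=O(1)$. When $j=0$ put $b_i=|B_i|-a=-c_i$. Then $\sum b_i=b$ and $E=\sum\binom{b_i}2$.

\begin{lemma}\label{lem:host}
If $j=0$, then $k^\circ(B)\le k_t(L)-(\min\{1,s/4\}-o(1))\ell U$.
\end{lemma}

\begin{proof}
If $\ell$ is bounded away from $0$, use \eqref{eq:key}. So let $\ell=o(1)$. The number $m$ of missing pairs is $o(a)$, so $B\of K$ and all $b_i\ge0$. We have $k_t(B)\le k_t(L)-(1-o(1))w(m+E)$. Each heavy vertex is in $O(w)$ cliques with exactly $s$ vertices in $B$, so there are $o(w)m$ such cliques in all.

Every other clique counted by $k^\circ(B)-k_t(B)$ contains some $u\in B_i$ and two outside neighbors of $u$. By \eqref{eq:deg}, $\binom{\dx(u)}2\le\binom{b_i}2+o(a)m(u)$. The second term accounts for $o(w)m$ cliques. For the first, suppose that $b_i\ge2$. The remaining $s-2$ vertices are outside neighbors of $u$, or vertices of $B$ that have a cross-edge. All but $o(a)$ of these candidates lie in the at most $b-2$ other parts with $b_{i'}>0$. Since $\binom{b-2}{s-2}\le\binom{q-3}{s-2}\le\frac12\binom{q-1}{s-1}$, the first term accounts for at most $(\frac12+o(1))wE$ cliques. So $k^\circ(B)\le k_t(L)-(\frac12-o(1))w(m+E)$. Finally, $2(m+E)\ge(1-o(1))\ell\D$.
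\end{proof}

\begin{lemma}\label{lem:trim}
If $j=0$, we can discard at most $(1+o(1))\ell\D$ of the cross-edges at light vertices so that at most $h$ remain, and their ends in $B$ lie in at most $b$ parts.
\end{lemma}

\begin{proof}
Give each light $u\in B_i$ a set of $m(u)+b_i\ge\dx(u)$ slots for its cross-edges. Since $\sum|B_i|b_i=h+2E$, there are at most $h+(1+o(1))\ell\D$ slots. Choose integers $0\le b_i'\le(b_i)_+$ with sum $b$, and reserve $b_i'$ slots at each light vertex of $B_i$. This reserves at least $h-o(\ell\D)$ slots. Keep the edges in $h$ of the reserved slots, or in all of them if there are fewer.
\end{proof}

Light vertices span no edge inside a part, so the neighborhoods that remain after discarding are $b$-partite.

Now let $j=1$. Then $\sum c_i=c$ and $|B_i|=a+1-c_i$. Choose a set $I$ of at most $c$ parts, each with $c_i\ge1$, such that $\sum_Ic_i\ge c$. For heavy $v$, choose a set $I_v$ of $c$ parts other than its own, including all such parts in $I$. Let $1-\theta_v$ be the mean of the $y_i$ over $I_v$, and let $1-\theta_v'$ be their mean over the other $b$ parts. Thus $\ell_v=\gamma\theta_v+\beta\theta_v'$.

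Put $\mu_0=s\gamma/2$ if $c\ge2$ and $\mu_0=s\gamma$ if $c=1$. Define $\theta_0$ by $\mu_0\theta_0=\frac s2\ell_0$. Sum \eqref{eq:deg} over the light vertices of the parts in $I$. When $c=1$ a missing pair has at most one end there, so for every $c$ we get
\begin{equation}\label{eq:cover}
 \Theta:=\theta_0+\sum\theta_v\ge1-o(1).
\end{equation}
A random $s$-set of the $q$ parts avoids $I_v$ with probability $\phi$. It meets $I_v$ once with probability $\phi_1=c\binom b{s-1}/\binom qs$, and more than once with probability $\phi_2=1-\phi-\phi_1$. Conditioning on the size of the intersection and applying Maclaurin's inequality gives
\begin{equation}\label{eq:psi}
 \psi_v\ge(1-\phi)\theta_v+\phi_2\theta_v(1-\theta_v)+\phi\big(1-(1-\theta_v')^s\big)+\phi_1(1-\theta_v)\big(1-(1-\theta_v')^{s-1}\big).
\end{equation}

\begin{lemma}\label{lem:matching}
If $c\ge2$, $j=1$, $\ell_0=\gamma+o(1)$, and $\sum\ell_v=o(1)$, then $k^*(B)\le k_t(M)$.
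\end{lemma}

\begin{proof}
Let $F$ be the graph of missing pairs. Its degrees are $o(a)$, so $B=K-F$. As $2|F|\le(c+o(1))a$, \eqref{eq:deg} gives $\sum(c_i)_+\le c$. Hence all $c_i\ge0$, and $E=\sum\binom{c_i}2=O(1)$. Put $D=\lfloor|B|\D/2\rfloor-e(B)\ge0$. Then $|F|=\lceil ca/2\rceil-E+D$ and $D=o(a)$. The nonnegative numbers $m(v)-c_i$ add up to at most $2D+1$, so there are at most $2D+1$ cross-edges. A clique using a cross-edge is spanned by a tree of $s$ cross-edges. Hence $k^*(B)=k_t(B)+o(w)D$.

Let $w_r=\binom{\w-r}{t-r}a^{t-r}$, which is $0$ if $r>t$. Note that $w\ge aw_3\ge a^2w_4$ and $aw_3=\Omega(w)$. Let $F$ have $m_{ik}$ edges between $B_i$ and $B_k$, and let $m_i=\sum_km_{ik}=c_ia+O(1+D)$. We apply inclusion--exclusion.
\begin{itemize}
\item An edge between $B_i$ and $B_k$ lies in $w^*+(c_i+c_k)w_3+O(a^{t-4})$ cliques of $K$, where $w^*=(1+o(1))w$ does not depend on $B$. Also $\sum c_im_i=(c+2E)a+O(1+D)$.
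\item At most $Ea+o(a)(1+D)$ pairs of edges of $F$ share a vertex. Each such pair lies in at most $(1+o(1))w_3$ cliques.
\item Exactly $\frac12(|F|^2+\Psi(F))$ pairs of edges meet four parts, where $\Psi(F)=\sum_{i<k}m_{ik}^2-\sum_im_i^2$. Each such pair lies in $(1+o(1))w_4$ cliques.
\end{itemize}
Since $k_t(K)=k_t(T^+)-(1+o(1))wE$, Bonferroni's inequality gives
\[
 k^*(B)\le\Gamma-wD-aw_3E+\tfrac12w_4\Psi(F)+o(w)(1+D),
\]
where $\Gamma$ does not depend on $B$. Equality holds for the graph $M$ and its matching $F_M$. Now $\Psi(F)\le-\frac12\sum m_i^2\le-\frac c2a^2+O(a)(1+D)$, while $\Psi(F_M)\ge-(\frac c2+\frac34)a^2-O(a)$. So $k^*(B)<k_t(M)$ unless $D=E=0$.

Suppose then that $D=E=0$, so $K=T^+$ and $k^*(B)=k_t(B)$. If $ca$ is even, $F$ is a perfect matching of the small parts. If $ca$ is odd, then either $F$ is a matching with one end in a large part, or $F$ lies in the small parts and has exactly one vertex of degree two. Up to $O(a^{t-4})$, the exceptional edge saves $w_3$ cliques in the first case, and the overlap saves at most $w_3$ in the second. For $t=3$ these counts are exact and we are done.

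Let $t\ge4$, and suppose that $k_t(B)>k_t(M)$. The limit $\mu$ of $(m_{ik}/a)$ is a fractional perfect matching of $K_c$. The extreme fractional perfect matchings consist of disjoint edges and half-weighted odd cycles \cite{B}. So $\sum\mu_{ik}^2$ is largest exactly for a perfect matching or, if $c$ is odd, a matching and one triangle. By the displayed bound, $\mu$ is of this form, and we may label $M$ so that it has the same $\mu$.

Let $r=o(a)$ be the number of edges of $F$ outside the support of $\mu$. Then $m_{ik}=a\mu_{ik}+O(r+1)$. In inclusion--exclusion, the terms with three or more edges differ for $F$ and $F_M$ by $O((r+1)a^{t-4})$. Give the weight $\frac12$ to paired parts, $\frac14$ to parts of the triangle, and $0$ to large parts. Let $\Pi(F)$ be the total weight of the ends of those $r$ edges, plus $1-y$ if $F$ has a vertex of degree two in a part of weight $y$. Expanding $\Psi$ about $a\mu$ gives $\Psi(F)=\Psi_0-2a\Pi(F)+o(a)(r+1)$, with $\Psi_0$ independent of $F$. Therefore
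\[
 k_t(B)-k_t(M)\le aw_4\big(\Pi(F_M)-\Pi(F)+o(r+1)\big).
\]
Here $\Pi(F)$ is a multiple of $\frac14$ and is at least $r/4$. Also $\Pi(F_M)$ is $0$ or $\frac14$, according as $ca$ is even or odd. So $\Pi(F)\le\Pi(F_M)$. This forces $F$ to be a matching with the same numbers $m_{ik}$ as $F_M$, up to symmetry. But then $k_t(B)=k_t(M)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:star}
Suppose that $j=1$ and that a heavy vertex $x$ has $\theta_x=1-o(1)$, $\theta_x'=o(1)$, and $\ell_x=\ell-o(1)$. Then $B-x$ is $L$ minus $m=o(a)$ edges, and $x$ has $k=o(a)$ non-neighbors in the large parts of this $L$.

Whenever $B$ has this form, let $x$ have $i$ neighbors in the small parts. Then $i\le2m$ and $\dx(x)\le d+k-i$, there are at most $2m+k$ cross-edges at $B-x$, and
\[
 k_t(B)\le k_t(S)+w\Big(\frac{\phi_1}{s\gamma}\,i-\frac\phi\beta\,k-m\Big)+o(w)(m+k).
\]
\end{lemma}

\begin{proof}
Only $o(a)$ missing pairs avoid $x$, so $B-x$ has no edge inside a part. By \eqref{eq:deg}, the $c_i$ are at most $1$ on $I_x$ and at most $0$ elsewhere. They add up to $c$, so equality holds throughout. This gives the form of $B$.

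The bounds on $i$ and on cross-edges follow from the degrees in $S$. Each of the $m$ deleted edges destroys $(1-o(1))w$ cliques. A neighbor of $x$ in a small part adds at most $(\binom b{s-1}+o(1))a^{s-1}$ cliques, and a non-neighbor in a large part removes $(\binom{b-1}{s-1}-o(1))a^{s-1}$.
\end{proof}

\section{Computing $\ftdw$ when $c\ge2$ or $t=\w\ge4$}\label{sec:c2}

Assume that $c\ge2$ or $t=\w\ge4$. When $c\ge2$ we will have $\lambda\ge\rho_t(M)$, and when $c=1$ we have $\mu_0=1$. By \eqref{eq:values},
\begin{equation}\label{eq:g}
 s/t-g\le\min\{s/t,\mu_0\}+o(1).
\end{equation}
In particular Lemma \ref{lem:orders} applies. Put $\mu_1=(1-\phi)(2^s-2)/(2^s-1)$. Call the parameters \emph{plain} if $s=2$ or $\mu_1>\min\{s/t,\mu_0\}$.

\begin{lemma}\label{lem:plain}
If the parameters are not plain, then $c\ge2$, $s\ge6$, $\phi\ge0.9/t$, and $\gamma<1/3$.
\end{lemma}

\begin{proof}
If $c=1$, then $\phi=0$ and $s\ge3$, so $\mu_1>s/t$. Let $c\ge2$. The function $(1-(1-\gamma)^s)(2^s-2)/(2^s-1)$ is less than $\mu_1$, and it is increasing and concave in $\gamma$. For $s=3,4,5$ its value at $\gamma=2/t$ is at least $s/t$, so it is always at least $\min\{s/t,s\gamma/2\}$. Thus $s\ge6$. Now $\mu_1\le s/t$ gives $t\phi\ge1-s/(2^s-2)\ge0.9$. Finally $\beta^s>\phi\ge 0.9/t>(2/3)^s$.
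\end{proof}

\begin{theorem}\label{thm:plain}
If the parameters are plain and $\D$ is large, then $\ftdw=\max\{\rho_t(L),\rho_t(M)\}$, where $M$ is omitted if $c=1$.
\end{theorem}

\begin{proof}
Let $\lambda$ be the right side. Charge each block $B$ with $k^\circ(B)+\Xi U$, where $\Xi=\sum(p_v-(1-\eps)z_v/t)_+$. A pendant clique whose apex is in another block is not pendant for that block. So the uncharged cliques number at most $k_t(X)+\nu\,e(X,G\setminus X)$. By Lemma \ref{lem:free}, it suffices to show that no block has charge greater than $\lambda|B|$. Suppose that $B$ does.

Since $p_v\le z_v^s$, we have $\Xi=0$ for $s\ge4$, $\Xi=o(\zeta)$ for $s=3$, and $\Xi\le(\frac16+o(1))\zeta$ for $s=2$. By Lemma \ref{lem:orders}, $\Lambda=O(1)$ and $j\in\{0,1\}$.

\begin{case} $j=0$.\end{case}
By Lemma \ref{lem:host} it is enough to show that $\Xi=0$, so let $s\le3$. If $s=3$, then \eqref{eq:key} gives $\ell=o(1)$. If $s=2$, then
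\[
 \Xi\le\sum z_v(z_v-\tfrac13)_++o(1)\le\tfrac12(\beta+\ell-\tfrac13)_++o(1),
\]
while $g\ge(\beta-\frac13)_+-o(1)$. So \eqref{eq:key} gives $\ell=o(1)$ and $\beta\le\frac13$. In both cases $z_v^{s-1}\le1/t+o(1)$ for every $v$. If $z_v^{s-1}\le1/(2t)$, then $v$ contributes nothing to $\Xi$. Otherwise Lemma \ref{lem:trim} gives $p_v\le(\eta+o(1))z_v^s$, and again $v$ contributes nothing because $\eta<1$.

\begin{case} $j=1$.\end{case}
By \eqref{eq:key} and \eqref{eq:g},
\begin{equation}\label{eq:plain}
 \mu_0\theta_0+\sum(\psi_v-\ell_v^s)-\Xi\le\min\{s/t,\mu_0\}+o(1).
\end{equation}
Let $s\ge3$. On $[0,\frac12]$ we have $z^s\le(1-(1-z)^s)/(2^s-1)$. With \eqref{eq:psi} this gives $\psi_v-\ell_v^s\ge\mu_1\theta_v-o(\ell_v)$. So \eqref{eq:cover} and \eqref{eq:plain} force $\sum\theta_v=o(1)$, $\theta_0=1+o(1)$, and $\mu_0\le s/t$. In particular $c\ge2$. Using \eqref{eq:plain} again, $\sum\ell_v=o(1)$.

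Let $s=2$. Then $\Xi\le\frac16(\ell-\gamma)+o(1)$, so the left side of \eqref{eq:plain} is at least
\[
 \gamma+\tfrac56(\ell-\gamma)+\sum\ell_v(1-2\ell_v)+\sum\big(\psi_v-1+(1-\ell_v)^2\big)-o(1).
\]
The three terms after $\gamma$ must each be $o(1)$. Thus $\ell=\gamma+o(1)$, and \eqref{eq:cover} gives $\sum\theta_v'=o(1)$. If $\sum\ell_v\ne o(1)$, then some $\ell_v$ tends to $\frac12$. Equality in Maclaurin's inequality then makes all the $y_i$ of this vertex tend to $\frac12$, contradicting $\theta_v'=o(1)$.

For every $s$, Lemma \ref{lem:matching} now bounds the charge by $k_t(M)\le\lambda|B|$, a contradiction.
\end{proof}

Now suppose that the parameters are not plain, and let $\lambda$ be the supremum of $\rho_t$ over $M$ and the assemblies. Call $B$ \emph{cheap} if $k^*(B)\le\lambda|B|$. Call $B$ a \emph{star block} if $j=1$ and there are a \emph{center} $x\in B$ and a set $R_x$ of at most $d$ outside neighbors of $x$ with the following property: at most $k_t(S)$ cliques meet $B$ and are not contained in $R_x\cup\{x\}$.

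\begin{lemma}\label{lem:types}
Every block is cheap, is a star block, or has $j=0$ and $\Lambda=O(1)$.
\end{lemma}

\begin{proof}
Put $\sigma=2^{1-s}$, so $\sum p_v\le(\sigma+o(1))\zeta$. By Lemma \ref{lem:orders} we may assume that $j=1$ and $\Lambda=O(1)$. Lemma \ref{lem:basic} gives $k^*(B)\le k_t(T^+)-(C-o(1))U$, where
\[
 C=\mu_0\theta_0+\sum(\psi_v-\ell_v^s)-\sigma\Big(\gamma(\Theta-1)+\beta\sum\theta_v'\Big).
\]
Let $x$ be a heavy vertex for which $\theta=\theta_x$ is largest. If there is no heavy vertex, take any $x$ and put $\theta=0$. Let $C_0=\min\{\mu_0,1-\phi-\gamma^s\theta^s\}$, and note that $C_0\ge\gamma$. Up to errors $o(\ell_v)$, we have
\[
 \ell_v^s\le\gamma^s\theta_v^s+s\sigma\beta\theta_v',\qquad
 \phi\big(1-(1-\theta_v')^s\big)\ge2\phi(1-2^{-s})\beta\theta_v' .
\]
Here $2\phi(1-2^{-s})>1.7/t>t\sigma$ by Lemma \ref{lem:plain}. Also $(1-\phi)\theta_v-\gamma^s\theta_v^s\ge C_0\theta_v-\gamma^s\theta_v(1-\theta_v)$, and $\phi_2\ge c(c-1)/(q(q-1))\ge\gamma^2/2>\gamma^s$. So \eqref{eq:psi} yields
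\begin{equation}\label{eq:C}
 C\ge C_0+\Omega\Big(|\Theta-1|+\sum\theta_v(1-\theta_v)+\sum\theta_v'\Big)-o(1).
\end{equation}

\begin{case} $C\ge C_0+\Omega(1)$.\end{case}
If $C_0=\mu_0$, then $k^*(B)\le k_t(M)$ and $B$ is cheap. Otherwise our bound on $k^*(B)$ is at most $k_t(S)+(\gamma^s\theta^s-\Omega(1))U$. If $x$ is light, take $R_x=\emptyset$. If $x$ is heavy, this bound allowed $\ell_x^sU$ for the outward cliques at $x$. Let $R_x$ be a random set of $\min\{d,\dx(x)\}$ outside neighbors of $x$. The expected number of outward cliques at $x$ not contained in $R_x\cup\{x\}$ is at most $(\ell_x^s-\min\{\ell_x,\gamma\}^s+o(1))U$. Since $\min\{\ell_x,\gamma\}\ge\gamma\theta$, some choice of $R_x$ makes $B$ a star block.

\begin{case} $C\le C_0+o(1)$.\end{case}
By \eqref{eq:C}, either Lemma \ref{lem:matching} applies and $B$ is cheap, or Lemma \ref{lem:star} applies to $x$. In the latter event $C=1-\phi-\gamma^s+o(1)$, so $1-\phi-\gamma^s\le s\gamma/2$. As $\phi_2>\gamma^s$, it follows that $\phi_1<s\gamma/2$.

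Form $R_x$ by omitting at most $k$ outside neighbors of $x$. Each of them is in at most $(3\gamma^{s-1}+o(1))w$ outward cliques at $x$, and $3\gamma^{s-1}<0.9/t\le\phi/\beta$. A clique that contains a cross-edge and meets $B-x$ is determined by $O(1)$ choices and at most $s$ of the $2m+k$ cross-edges at $B-x$. So there are $o(w)(m+k)$ such cliques. Since $i\le2m$, Lemma \ref{lem:star} shows that $B$ is a star block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
By Theorem \ref{thm:plain} we may assume that the parameters are not plain. Assign each block one type from Lemma \ref{lem:types}, and call those of the third type \emph{hosts}. Let $Z$ be the set of centers of star blocks. Let $H$ be the graph on $Z$ that joins $x$ and $x'$ when $x\in R_{x'}$ and $x'\in R_x$.

Apply Lemma \ref{lem:trim} to each host $B$, and let $z_{xB}$ count the remaining edges from $x\in Z$ to light vertices of $B\cap R_x$. These data satisfy \eqref{eq:pack}, so they give an assembly $A$. The discarded edges are in at most $(3s2^{1-s}+o(1))\ell U$ pendant cliques of $B$, and $3s2^{1-s}<1$. By Lemma \ref{lem:host}, $k^\circ(B)$ plus the number of pendant cliques of $B$ lying in some $R_x\cup\{x\}$ is at most $k_t(L)+\sum_x\tau(z_{xB})$.

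Count these cliques for each host, all cliques meeting each cheap block, and the at most $k_t(S)$ cliques in the definition of each star block. A clique not yet counted is of one of four kinds.
\begin{itemize}
\item It is a clique of $H$.
\item It lies in $X$.
\item It is pendant at a host and has a free apex. There are at most $\nu$ of these per edge from $X$ to hosts, since $2^{1-s}<1/t$.
\item It contains an edge from $X$ to some $x\in Z$, and lies in $R_x\cup\{x\}$. There are at most $3\gamma^{s-1}w<\nu$ of these per such edge.
\end{itemize}
By Lemma \ref{lem:free}, $k_t(G)\le k_t(A)+\lambda(|G|-|A|)\le\lambda|G|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b), (c), and Corollary \ref{cor:L} for $c\ge2$]
The inequality in the corollary is necessary, as we see from an assembly with one $S$ and one $L$. So Theorem \ref{thm:plain} settles the plain case, and we assume that the parameters are not plain. Then $d<h$. Also $\eta>1/t$: if $s\gamma\le\frac12$ then $\phi\ge1-s\gamma\ge\frac12$, and otherwise $\beta^s<0.9$.

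We have $k_t(H)\le\frac1t\sum_xk_s(T_q(d_H(x)))$, and both $k_s(T_q(z))$ and $\tau(z)$ are convex in $z$. So the last two terms of \eqref{eq:assembly} contribute at most $\tau(d)$ per center, and
\begin{equation}\label{eq:percenter}
 k_t(A)-\rho_t(L)|A|\le n_S\big(\tau(h)+\tau(d)-\rho_t(L)\big)=n_S\big(\phi-\tfrac1t+\eta\gamma^s+o(1)\big)U .
\end{equation}
Together with (d), this proves the corollary.

For (b), only $t=7$ remains. The convex function $(1-\gamma)^6+\gamma^6$ decreases on $[0,\frac12]$ and is less than $\frac17$ at $\gamma=\frac27$. Hence $\phi-\frac1t+\gamma^s<\max\{0,\frac st-\frac{s\gamma}2\}$. By \eqref{eq:percenter} and \eqref{eq:values}, no assembly is better than both $L$ and $M$.

For (c), let $t\ge8$. If $\phi-1/t\le-\gamma^{s-1}$, then \eqref{eq:percenter} is at most $0$. If $\phi-1/t\ge\gamma^{s-1}$, let $\lambda'$ be the recursive term. Then $n_Sk_t(S)+k_t(H)\le\lambda'n_S(n_0+1)$. For each copy $B$ of $L$,
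\[
 \sum_x\tau(z_{xB})\le(\beta\gamma^{s-1}+o(1))U<(\phi-\tfrac1t-o(1))U\le\lambda'n_0-k_t(L).
\]
So $\rho_t(A)\le\lambda'$.
\end{proof}

If $b$ is critical, then replacing $b$ by $b+1$ increases $\phi$ by at least $s\phi/q>0.86/q$. Since the critical values of $\phi$ lie in an interval of length $2\cdot3^{1-s}$, at most $1+7\cdot3^{-s}q$ residues are critical. The next theorem covers these too.

\begin{theorem}\label{thm:second}
For $c\ge2$ we have
\[
 \ftdw=\rho_t(L)+\frac1\w\binom qs\max\Big\{0,\ \frac st-\frac{s\gamma}2,\ \xi\Big\}\,a^{t-2}+O(a^{t-3}),
\]
where $\xi$ is the supremum of
\[
 \frac1{n_S+n_L}\sum_{x=1}^{n_S}\bigg(\phi-\frac1t+\eta\sum_B\Big(\frac{z_{xB}}q\Big)^s+\frac1t\Big(\frac{c-\sum_Bz_{xB}}q\Big)^s\bigg)
\]
over nonnegative integer $n_S\times n_L$ matrices with row sums at most $c$ and column sums at most $b$.
\end{theorem}

\begin{proof}
Use Theorem \ref{thm:main}(d). In \eqref{eq:pack}, lowering $h$ to $ba$ loses $O(a^{s-1})$ cliques per copy of $L$. Bound the last two terms of \eqref{eq:assembly} by Lemma \ref{lem:zykov}. The result is a convex function of the numbers $z_{xB}/a$ on a transportation polytope, whose vertices are integral. This gives the upper bound. For the lower bound, multiply a matrix by $a$ and take many copies of the corresponding assembly. Then arrange the centers with each unused degree $d'$ into copies of the lower bound graph for $\cG(d',\w)$.
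\end{proof}

Only the proportions of the finitely many possible multisets of nonzero entries in rows and in columns matter here. So $\xi$ is the value of a finite linear program.

\section{Computing $\ftdw$ when $c=1$}\label{sec:c1}

For $t=\w$, Theorem \ref{thm:main}(a) follows from Theorems \ref{thm:plain} and \ref{thm:three}. So let $c=1$ and $t\le q$, and let $\lambda$ be the density of the graph named in Theorem \ref{thm:main}(a). Then
\[
 \gamma=1/q\le1/t,\qquad \phi=1-s\gamma\ge1/t,\qquad g=\phi-1/t+\gamma^s/2+o(1).
\]
In particular $L$ is not extremal, so Corollary \ref{cor:L} will follow as well.

Put $\kappa=\frac16$ if $t=q\le4$ and $\kappa=0$ otherwise, and let $\pi(z)=\frac12z^s+\kappa(z-\gamma)_+$. This function is convex. On $[0,\frac12]$ it satisfies $\pi(z)\le z^s$ and $\pi(z)\le(1/t-\Omega(1))z$. We pay for the cliques of $G$ as follows, charging the payments of a vertex to its block or to $X$.
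\begin{itemize}
\item Each block pays for the cliques inside it and for its minor cliques. The set $X$ pays for the cliques inside it.
\item For the pendant cliques of $B$ with apex $v$, the vertex $v$ pays $U\min\{p_v,\pi(z_v)\}$ and $B$ pays the rest.
\item Any other clique has no light vertex, and has at most one vertex in each block. If it has no free vertex, each of its vertices pays $1/t$. Otherwise each heavy vertex pays $\frac12$, and $X$ pays $\frac12$ if there is only one heavy vertex.
\end{itemize}
The last rule costs $X$ at most $(2^{-s}+o(1))U/\D$ per edge to a heavy vertex, and $2^{-s}<1/t$. By Lemma \ref{lem:free}, $X$ can therefore afford a \emph{rebate} of $\Omega(U/\D)$ for each edge leaving it, paid to the block at the other end, and still keep as much to spare.

A light apex pays only for minor cliques of its own block. Apart from minor cliques and cliques inside its block, a heavy vertex $v$ pays at most $(\pi(\ell_v)+o(\ell_v))U$, since $\pi$ is superadditive. So if $\operatorname{ch}(B)$ is the charge of $B$ after rebates, then
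\begin{equation}\label{eq:ch}
 \frac{\operatorname{ch}(B)-\lambda|B|}U\le\frac stj-g-\frac s2\ell_0-\sum\big(\psi_v-\pi(\ell_v)\big)+\sum\big(p_v-\pi(z_v)\big)_++o(\Lambda).
\end{equation}

\begin{lemma}\label{lem:tight}
For every $\delta'>0$ there is $\alpha>0$ such that the following holds for small $\eps$. Each block is either \emph{poor}, meaning that $\operatorname{ch}(B)\le\lambda|B|-\alpha\Lambda U$, or has $\operatorname{ch}(B)\le\lambda|B|+o(U)$ and is of one of these types.
\begin{enumerate}
\item[(S)] $B$ has the form in Lemma \ref{lem:star}, with $m,k\le\delta'a$, and its \emph{center} $x$ has at least $(1-\delta')a$ neighbors in one other block.
\item[(Q)] $B$ is $T^+$ minus at most $(1+\delta')a$ edges, at most $\delta'a$ at each vertex, and a vertex of another block has at least $(1-\delta')a$ neighbors in $B$.
\item[(L)] $(t,\w)=(3,4)$, $B$ is $L$ minus at most $\delta'a$ edges, and two vertices of other blocks each have $(1\pm\delta')a$ neighbors in $B$.
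\end{enumerate}
\end{lemma}

\begin{proof}
Since $p_v-\pi(z_v)\le\frac12z_v^s\le(\frac14+o(1))z_v$, the bounds of Lemma \ref{lem:orders} apply to \eqref{eq:ch}. So we may assume that $\Lambda=O(1)$ and $j\in\{0,1\}$. We show that \eqref{eq:ch} is at most $o(1)$, and that a sequence of blocks with $\operatorname{ch}(B)\ge\lambda|B|-o(U)$ is eventually of the listed types. Because of the rebate, such blocks send only $o(a)$ edges to $X$.

\begin{case} $j=0$ and $t<q$.\end{case}
The right side of \eqref{eq:ch} is at most $-g-\chi\ell+2^{-s}(\beta+\ell)+o(1)$. For $s\ge3$ we have $\phi-1/t\ge s/((s+1)(s+2))>2^{-s}$. For $s=2$ we have $g-\beta/4=\frac5{12}-\frac74\gamma+\frac12\gamma^2+o(1)$, which is positive for $\gamma\le\frac14$. So $B$ is poor.

\begin{case} $j=0$ and $t=q$.\end{case}
Here $g=\gamma^s/2+o(1)$ and $\eta=\frac1q(q/(q-1))^{q-1}$. Thus $\eta=\frac34$ for $q=3$, $\eta=\frac{16}{27}$ for $q=4$, and $\eta<\frac12$ for $q\ge5$. Use Lemma \ref{lem:trim} to write $z_v=\hat z_v+z_v'$, where $z_v'$ accounts for the discarded edges. Then $\sum\hat z_v\le\beta+o(1)$ and $\sum z_v'\le\ell+o(1)$. We claim that
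\[
 p_v-\pi(z_v)\le\eta\hat z_v^s-\pi(\hat z_v)+(\chi-\tfrac16+o(1))z_v' .
\]
For $s\ge3$ this follows from Lemma \ref{lem:zykov}, as $s(q/(2q-2))^{s-1}\le\frac43$. For $s=2$ we have $p_v\le\frac34\hat z_v^2+3\hat z_vz_v'+z_v'^2$. The coefficient of $z_v'$ is then at most $2\hat z_v+z_v'/2$, less $\frac16$ if $\hat z_v\ge\frac13$, and this is at most $\frac56+o(1)$.

On $[0,\frac12]$ we have $\eta z^s-\pi(z)\le(\eta-\frac12)_+\gamma^{s-1}z$, and for $q=3$ equality holds only at $0$ and $\gamma$. So \eqref{eq:ch} is at most $((\eta-\frac12)_+b-\frac12)\gamma^s-\ell/6+o(1)$. For $q\ge4$ the block is poor. For $q=3$ the bound is $-\ell/6+o(1)$. It is approached only if $\ell=o(1)$ and two vertices have $z_v=\gamma+o(1)$ and $p_v=\Omega(1)$. Then all $b_i\ge0$, and they cannot be concentrated on one part. This is type (L).

\begin{case} $j=1$.\end{case}
Put $u_0=\gamma\theta_0=\ell_0/2$, $u_v=\gamma\theta_v$, and $u_v'=\beta\theta_v'$. Let $u^+=\gamma(\Theta-1)$ and $u'=\sum u_v'$. We suppress errors that total $o(1)$. Then $u^+\ge0$, and Lemma \ref{lem:basic} gives
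\[
 \zeta\le u_0+u^++u',\qquad \zeta+\sum\ell_v\le\gamma+2u^++2u' .
\]
Let $\sigma_0$ and $\sigma_1$ be the slopes of the chords of $z^s/2$ over $[0,\gamma]$ and $[\gamma,\frac12]$. One checks that $\kappa\le\sigma_1-\sigma_0$. On $[0,\frac12]$,
\[
 \pi(z)\le\sigma_0z+(\sigma_1-\sigma_0+\kappa)(z-\gamma)_+,\qquad
 z^s-\pi(z)\le\sigma_0z+(\sigma_1-\sigma_0-\kappa)(z-\gamma)_+ .
\]
Since $\sum(\ell_v-\gamma)_+\le u'$ and $\sum(z_v-\gamma)_+\le2u^++u'$, we obtain
\begin{equation}\label{eq:gain}
 \sum\pi(\ell_v)+\sum(p_v-\pi(z_v))_+\le\tfrac12\gamma^s+2\sigma_1(u^++u').
\end{equation}

Next we claim that $\psi_v\ge su_v+(2\sigma_1+\Omega(1))u_v'$. For $s\ge3$, \eqref{eq:psi} and concavity give the coefficient
\[
 2\phi\Big(1-\big(1-\tfrac1{2\beta}\big)^s\Big)>\tfrac2t(1-2^{-s})\ge2^{2-s}(1-2^{-s})\ge\sum_{r=0}^{s-1}2^{-r}\gamma^{s-1-r}=2\sigma_1 .
\]
For $s=2$, \eqref{eq:psi} gives the coefficient $(\phi(2-\theta_v')+2(\gamma-u_v))/\beta$. Subject to $u_v\le\gamma$ and $u_v+u_v'\le\frac12$, this is at least $\frac\phi\beta(2-\frac\phi{2\beta})\ge\frac78$. On the other hand $2\sigma_1=\frac12+\gamma\le\frac56$. This proves the claim.

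By the claim and \eqref{eq:gain}, the right side of \eqref{eq:ch} is at most $-\Omega(u^++u')+o(1)$. Near equality forces $u^+,u'=o(1)$. The numbers $\ell_v$ and $z_v$ then total at most $\gamma+o(1)$, and by strict convexity one of them tends to $\gamma$.

Suppose that it is $\ell_x$. Then Lemma \ref{lem:star} applies, and $x$ must pay $(\frac12\gamma^s-o(1))U$. By strict convexity, either almost all its outside neighbors are light vertices of one block, or almost all are heavy. In the second event $x$ pays at most $(\gamma^s/t+o(1))U$. So $B$ has type (S).

Suppose that it is $z_v$. Then $p_v=\gamma^s-o(1)$, $\sum\ell_v=o(1)$, and there are $(1+o(1))a$ missing pairs. So the part in $I$ has $c_i=1$ and meets almost all of them. If a second part had $c_i\ge1$, almost all missing pairs would join these two parts. Then exactly one part would have $c_i<0$, and almost all cross-edges would end there, giving $p_v=o(1)$. Hence the other $c_i$ are $0$, and $B$ has type (Q).
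\end{proof}

Fix a small $\delta'$. Say that two blocks are \emph{linked} if a vertex of one has at least $a/2$ neighbors in the other. A \emph{unit} is a block of type (Q) or (L), its \emph{host}, together with the one or two blocks linked to it, provided these have type (S). All blocks of a unit are required not to be poor. The \emph{model} of the unit is $P$ or $P''$, respectively.

Blocks of types (S) and (Q) have about $a$ cross-edges, and blocks of type (L) have about $2a$. In these blocks only centers have more than $O(\delta'a)$ cross-edges. It follows that units are disjoint, and that every block that is neither poor nor in a unit is within two links of a poor block.

For each center $x$ of a unit, define $m$, $k$, and $i$ as in Lemma \ref{lem:star}. Let $x$ have $z=a+k-i-k'$ neighbors in the host, so that $k'\ge0$. Let $D$ be the number of missing pairs of the host, less $a$ for type (Q). The unit is \emph{perfect} if $D=0$ and each center has $(m,i,k,k')=(1,2,0,0)$. Put $\mathcal D=1+D+\sum(m+k+k')$.

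\begin{lemma}\label{lem:unit}
If $\delta'$ is small, then $O(\mathcal D)$ edges leave a unit. A perfect unit contains at most as many cliques as its model. The number of cliques meeting an imperfect unit is at most the number in its model minus $\Omega(w\mathcal D)$.
\end{lemma}

\begin{proof}
In this proof $o(1)$ tends to $0$ with $\delta'$, so $\mathcal D=o(a)$. Call an edge \emph{stray} if it meets the unit, is not inside a block, and does not join a center to the host. The degree bound allows only $O(\mathcal D)$ stray edges. A common neighbor of the ends of a stray edge lies on a stray edge, or is one of the at most $2D$ host vertices adjacent to two centers. So $o(w)\mathcal D$ cliques contain a stray edge.

In type (Q), the host has at most $k_t(Q)-(1-o(1))wD$ cliques. The center is in at most
\[
 k_s(T_q(z))=k_s(T_q(a-2))+(\mu+o(1))w(z-a+2)
\]
cliques with $s$ host vertices, where $\mu=\gamma^{s-1}$.

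In type (L), the host has at most $k_3(L)-(1-o(1))wD$ triangles, and $w=(2+o(1))a$. A center with $i'$ neighbors in the small parts of the host is in at most $\lfloor(z-i')^2/4\rfloor+i'z$ triangles with two host vertices. Up to $o(w)\mathcal D$, this is $\lfloor(a-2)^2/4\rfloor+\mu w(z-a+2+i')$ with $\mu=\frac14$. The two numbers $i'$ add up to at most $2D$.

In both types $0<\mu<\min\{\frac12,\phi/\beta\}$. Since $\phi_1=s\gamma$, Lemma \ref{lem:star} shows that the number of cliques meeting the unit exceeds the number in its model by at most
\[
 w\sum_x\Big((1-\mu)i-m-(1-2\mu)-\big(\tfrac\phi\beta-\mu\big)k-\mu k'\Big)-\frac w2D+o(w)\mathcal D .
\]
Let $x$ have $i_1$ and $i_2$ neighbors in the two small parts of its own block. An edge between these two sets would extend greedily to a $K_{\w+1}$, so $m\ge i_1i_2$. Also $m\ge\max\{i_1,i_2\}$ by the degree bound. If $i_1i_2=0$, the first three terms add up to at most $-\mu m-(1-2\mu)$. Otherwise $i\le m+1$, and they add up to at most $-\mu(m-1)$. So the bound is $-\Omega(w\mathcal D)$ unless the unit is perfect.

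In a perfect unit the blocks of type (S) are copies of $S'$, and every stray edge leaves the unit from the host. The bounds above, without error terms, then give the count for the model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
A poor block has $O(\Lambda)$ links. So it can absorb the excess $o(U)$ of every block that is neither poor nor in a unit and reaches it within two links through such blocks. Thus the charges of $X$ and the blocks outside units total at most $\lambda$ per vertex, and they pay for all cliques that meet no unit. This remains true if they also pay $O(1)$ for each edge leaving them. By Lemma \ref{lem:unit}, an imperfect unit can pay for all cliques meeting it, and also $O(1)$ for each edge leaving it.

It remains to pay for cliques that leave perfect units. A perfect unit with model $P$ has at most two leaving edges, and neither is at the center. For $t\ge4$ they are in no clique, and we are done. For $t=3$ they are in at most one triangle. If $\w\ge5$, then $\lambda|P|=k_3(P)+\frac12$, so the unit pays half of that triangle. The other half is paid at the far end of a leaving edge, either by another perfect unit or from the extra $O(1)$.

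Finally let $(t,\w)=(3,4)$. By \eqref{eq:34}, $k_3(P)\le\lambda|P|-\Omega(w)$, so we may treat every unit with model $P$ as imperfect. A perfect unit with model $P''$ has at most six leaving edges, and at most one at each vertex. A triangle leaving it therefore has exactly two vertices in it, and its third vertex is not in such a unit. The extra $O(1)$ at the third vertex pays for the triangle. In every case $k_t(G)\le\lambda|G|$.
\end{proof}

\section{Computing $f_3(2k+1,3)$}\label{sec:three}

The notation in this section is local. Let $k\ge3$ and $G\in\cG(2k+1,3)$. The \emph{link} of a vertex is the triangle-free graph induced on its neighborhood.

\begin{definition}
A \emph{special graph} consists of a complete bipartite graph $K$ with sides $A$ and $J\cup J'$, and two adjacent vertices $x$ and $u$, with $x$ joined to $J$ and $u$ joined to $J'$. Here $|A|=k-1$, $|J|=j$, and $|J'|=k-j$, with $1\le j\le k-1$. A vertex of $G$ is \emph{special} if its link is special, and \emph{ordinary} otherwise.
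\end{definition}

A special graph is $2$-connected and not bipartite. It has $k^2+1$ edges and maximum degree $k$, and only $x$ and $u$ can have degree less than $k$. The next lemma is the equality case of a bound of Erd\H{o}s \cite{E}.

\begin{lemma}\label{lem:erdos}
A link with more than $k^2$ edges is bipartite or special.
\end{lemma}

\begin{proof}
By Mantel's theorem the link has $2k+1$ vertices. If it is not bipartite, take a shortest odd cycle. It is induced, and each of the $2r\le2k-4$ other vertices has at most two neighbors on it. So there are at most $2k+(r+1)^2\le k^2+1$ edges. Equality requires a $5$-cycle, with the other vertices forming $K_{k-2,k-2}$, each having the same neighbors on the cycle as some cycle vertex. Adjacent vertices must copy adjacent cycle vertices. So one side copies a single cycle vertex and the other side copies its neighbors.
\end{proof}

Call an edge \emph{thick} if it is in more than $k$ triangles, and \emph{thin} otherwise. Two edges of a triangle have disjoint common neighborhoods, both within the neighborhood of their shared vertex. So a triangle has at most one thick edge. All edges at a special vertex are thin.

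Each triangle gives a total weight of at least $3k+1$ to its vertices, as follows. If it has a thick edge, the ends of that edge get $k$ and the third vertex gets $k+1$. Otherwise ordinary vertices get $k+1$, and special vertices get $k-1$, $k$, or $k+\frac13$ according as there are one, two, or three of them. The \emph{load} of a vertex is the total weight it gets.

\begin{lemma}\label{lem:ordinary}
An ordinary vertex has load at most $k^2(k+1)$.
\end{lemma}

\begin{proof}
This is clear if the link has at most $k^2$ edges. Otherwise the link is bipartite, with $r\le k$ vertices on its smaller side. If such a vertex has degree at most $k$ in the link, its edges contribute at most $k(k+1)$. If not, its edges contribute $k$ each. So the load is at most $rk(2k+1-r)\le k^2(k+1)$.
\end{proof}

A \emph{configuration} is a special link together with $k+1$ vertices that are complete to it.

\begin{lemma}\label{lem:over}
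Suppose that $G$ has no configuration, and that a vertex $v$ with link $F$ has load greater than $k^2(k+1)$. Then $k\ge4$ and every vertex of $F$ is ordinary. Moreover, we can label $F$ so that $j\le k/2$ and some set $C\ni v$ of $k+1$ vertices is complete to $F-x$ but not to $x$. The excess load is at most $k+1-2j$, and at most $k-1-2j$ if $xu$ is thin.
\end{lemma}

\begin{proof}
The vertex $v$ is special. Its load is $(k+1)(k^2+1)$ minus its \emph{savings}. A thin edge of $F$ saves $2$, $1$, or $\frac23$ according as it has no, one, or two special ends. By hypothesis the savings are less than $k+1$.

Suppose that $y$ has degree $k$ in $F$ and $yy'$ is a thick edge of $F$. Then the common neighborhood of $y$ and $y'$ is exactly $N(y)\setminus F$, and it has size $k+1$. So this set is constant along any path of thick edges in $K$.

Let $Z$ be the set of special vertices in $F$. If $Z$ has two vertices of degree $k$ in $F$, the savings are at least $\frac23(2k-1)+\frac23\ge k+1$, because $F$ is $2$-connected. Suppose that $Z$ contains a vertex $y\in K$. If $y$ is the only vertex of $J$, an automorphism of $F$ exchanges $y$ and $u$, and relabelling gives $Z\of\{x,u\}$. The same applies to $J'$. Otherwise, since $y$ already saves $k$, we have $Z=\{y\}$ and all edges of $F-y$ are thick. Then one set $C$ of size $k+1$ is complete to $F-y$. In the link of $y$, the sets $C\cap N(y)$ and $N_F(y)$ induce a complete bipartite graph, and only $x$ or $u$, not both, can join it to the rest of the link. So $y$ is not special, a contradiction.

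Hence we may assume that $Z\of\{x,u\}$. At most $k/2<k-1$ edges of $K$ are thin, so the thick edges connect $K$. Thus a set $C\ni v$ of size $k+1$ is complete to $K$. Put $C_x=C\cap N(x)$. In the link of $x$, each vertex of $J$ has neighborhood $C_x$, and each vertex of $C_x$ has degree at most $j+1$. If $x$ is special, then $|C_x|\ge2$, and as $C_x$ is independent we get $j=k-1$. So $x$ and $u$ are not both special.

If $C_x\ne C$, all edges from $x$ to $J$ are thin, and likewise for $u$. If neither $x$ nor $u$ were complete to $C$, the savings would therefore be at least $k+1$. As there is no configuration, we may assume that $u$ is complete to $C$ and $x$ is not. Then $u$ is on a thick edge, so it is ordinary. In the link of $x$, the set $C_x\cup J\cup\{u\}$ induces a complete bipartite graph attached to the rest only at $u$. So $x$ is ordinary too.

The savings are at least $2j$, and at least $2j+2$ if $xu$ is thin. This gives $j\le k/2$ and the bounds on the excess. If $j=1$, then $u$ has no neighbors outside $F\cup C$, so $xu$ is thin. Thus the savings are at least $4$, and $k\ge4$.
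\end{proof}

\begin{lemma}\label{lem:noconfig}
If $G$ has no configuration, then $\rho_3(G)\le k^2(k+1)/(3k+1)$.
\end{lemma}

\begin{proof}
Each vertex $v$ as in Lemma \ref{lem:over} donates its excess to its vertex $x$, where vertices with the same link use the same labelling. It suffices to show that a recipient $x$ ends with load at most $k^2(k+1)$. If $xu$ is thick, then $x$ gets only $k$ from the triangle $xuv$. So we may count $k+1$ for every edge in the link of $x$, and $k-2j$ for each donor.

A donor $v$ determines the set $W=C_x\cup J\cup\{u\}$ in the link of $x$, where $C_x=C\cap N(x)$. This set induces $K_{i,j+1}$ with $1\le i=|C_x|\le k$. At most $j-1$ further edges of the link meet it, all at $u$. The donors in $C$ have link $F$ and determine the same $W$.

Let $v'\notin C$ be another donor, with link $F'$. It is special, so it is not in $F$, and therefore it has no neighbor in $K$. It has no neighbor in $C$, since such an edge would be in at most one triangle. It is not adjacent to $u$, since that edge would be in at most $j-1<k/2$ triangles, whereas all vertices of $F'-x$ have degree more than $k/2$ in $F'$. So $F'$ avoids $W$, and symmetrically $F$ avoids $W'$. The vertices of $C_x$ and $C_x'$ have the different links $F$ and $F'$. Hence $W$ and $W'$ are disjoint.

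Measure load in units of $k+1$. The edges meeting $W$ and the donors in $W$ contribute at most $i(j+1)+j-1+i(k-2j)/k$. The amount by which this falls short of $\frac k2|W|$ is linear in $i$. It is at least $k$ at $i=0$, and equals $(\frac k2-1)^2+(\frac k2-j)(\frac k2-1)\ge k/4$ at $i=k$. So each $W$ contributes at most $\frac k2|W|-\frac k4$.

If $r\ge1$ vertices of the link lie in no $W$, then $r\le2k-2$, and they span at most $\lfloor r^2/4\rfloor\le\frac k2(r-1)$ edges. If $r=0$, then there are at least two sets $W$, or the link has at most $2k$ vertices. In each case the total is at most $k^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $\lambda$ be the claimed value. It is attained by a configuration if $k=3$, and by $T_3(3k+1)$ if $k\ge4$. A smallest graph with $\rho_3(G)>\lambda$ contains a configuration, by Lemma \ref{lem:noconfig}. The configuration has $3k+2$ vertices and $(k+1)(k^2+1)$ triangles. Only $x$ and $u$ have outside neighbors, at most $p=k-1-j$ and $p'=j-1$ respectively. So at most
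\[
 \lfloor p^2/4\rfloor+\lfloor p'^2/4\rfloor+\min\{p,p'\}\le\lfloor(k-2)^2/4\rfloor
\]
further triangles meet it. For $k=3$ the total is $40=11\lambda$. For $k\ge4$ it is at most $k^2(k+1)+k^2/4+2\le(3k+2)\lambda$. Deleting the configuration leaves a smaller counterexample, a contradiction.
\end{proof}

\section{Open Problems}\label{sec:open}

The table collects the values now known for large $\D$.
\medskip
\begin{center}
\begin{tabular}{lll}\toprule
Residue & Clique size & Extremal graphs or value\\ \midrule
$b=0$ & all $t$ & $L$, by \cite{KR}\\
$c=1$ & $t=\w$ & $L$\\
$c=1$ & $t<\w$ & $P$, $P'$, or $P''$\\
$b\ge1$, $c\ge2$ & $t\le7$ & $L$ or $M$\\
$b\ge1$, $c\ge2$, not critical & $t\ge8$ & $L$, $M$, or a recursion to $f_t(ca,\w)$\\
critical & $t\ge8$ & $M$ or the supremum over assemblies\\ \bottomrule
\end{tabular}
\end{center}
\medskip

For critical residues we have not solved the packing problem \eqref{eq:pack} exactly, except where Corollary \ref{cor:L} shows that $L$ is extremal. In general we obtain only the two terms in Theorem \ref{thm:second}. Is there an exact recursion in these cases as well?

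For $\w\ge4$ we have not made the threshold on $\D$ explicit. How does the least valid threshold grow with $\w$? For $\w=3$, Theorem \ref{thm:three} shows that the last exception is $\D=7$.

Finally, Kirsch and Radcliffe conjectured that $\ftdw$ is always attained by a finite graph. Our results confirm this for $\w=3$, and for large $\D$ when $t\le7$ or $c=1$. For other noncritical residues and large $\D$, Theorem \ref{thm:main}(c) reduces it to the same statement for the smaller degree $ca$. The conjecture remains open in general.

\end{document}
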